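\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Ruzsa numbers of finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least $r$ such that arbitrarily large finite abelian groups have an additive basis with at most $r$ representations of each element: it is $6$. We also show that $84$ representations suffice in every cyclic group, where the best known bound was $128$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{basis} of an abelian group is a subset $A$ such that every element is a sum of two members of $A$. Erd\H os and Tur\'an \cite{ET} conjectured that a basis of the nonnegative integers must represent some numbers in arbitrarily many ways. In finite groups this can fail, and one asks how few representations are enough.

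Throughout, $G$ is a finite abelian group.

\begin{Def}
For $X,Y\subset G$ and $n\in G$ we put
\[ r_{X,Y}(n)=\sharp\{(x,y)\in X\times Y: x+y=n\}, \]
and we abbreviate $r_{A,A}$ to $r_A$. The same notation is used for sets of integers.
\end{Def}

Since pairs are ordered, $r_A(n)$ is even unless $n=2a$ for some $a\in A$.

\begin{Def}
The \emph{Ruzsa number} $R(G)$ is the least $r$ for which some $A\subset G$ satisfies $1\le r_A(n)\le r$ for all $n\in G$. We write $R_m=R(\Z_m)$.
\end{Def}

\subsection{The least Ruzsa number of a large group}

Ruzsa \cite{Ru} found that a union of three parabolas gives $R(\Z_p^2)\le18$ for infinitely many primes $p$. This construction was carried over to other fields by Haddad and Helou \cite{HH}, and the constant was lowered to $16$; see \cite{Ch}. In the other direction, S\'andor and Yang \cite{SY} proved that $R_m\ge6$ for $m\ge36$, by a counting argument which applies to any large abelian group. These results place $\liminf R(G)$ between $6$ and $16$. Our first theorem gives its value.

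\begin{Th}\label{six}
For every $n\ge2$ we have
\[ R\left(\Z_2^{2n}\times\Z_{(4^n-1)/3}\right)=6, \]
and, with $G$ running over all finite abelian groups,
\[ \liminf_{|G|\to\infty}R(G)=6 . \]
\end{Th}

In particular, no argument valid in all abelian groups can improve the bound of S\'andor and Yang.

The construction has a counterpart for three summands. Ruzsa \cite{Ru} used his parabolas to build a basis of the nonnegative integers whose representation function is bounded in square mean. Erd\H os \cite{Er} had asked for such bases of every order. We do not answer this for the integers, but we settle the analogous question of order three for an infinite family of groups. Let $r^{(3)}_A(x)$ be the number of ordered triples from $A$ with sum $x$.

\begin{Th}\label{three}
There is an absolute constant $C$ such that, for every $n\ge1$, the group $G=\Z_2^{4n}\times\Z_{4^n-1}$ has a subset $A$ with
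\[ A+A+A=G \qquad\text{and}\qquad \sum_{x\in G}r^{(3)}_A(x)^2\le C|G| . \]
\end{Th}

\subsection{Ruzsa numbers of cyclic groups}

Most of the literature concerns $R_m$. It follows from Ruzsa's work that this sequence is bounded, and the explicit bounds have developed as follows.

\smallskip

\begin{center}\begin{tabular}{ll}
$R_m$ & $\le 768$ for large $m$ (M. Tang - Y.-G. Chen, \cite{TC1})\\
& $\le 5120$ (M. Tang - Y.-G. Chen, \cite{TC2})\\
& $\le 288$ (Y.-G. Chen, \cite{Ch})\\
& $\le 192$ (Y. Ding - L. Zhao, \cite{DZ})\\
& $\le 128$ (Y. Ding - Y.-C. Sun - L. Zhao, \cite{DSZ}).
\end{tabular}\end{center}

\smallskip

We do not determine $R_m$, and we do not know whether it equals $6$ infinitely often. What we prove is a new upper bound.

\begin{Th}\label{cyclic}
For every positive integer $m$ we have $R_m\le84$.
\end{Th}

As in \cite{Ch} and \cite{DZ}, we go from $\Z_p^2$ to a cyclic group whose order is a small multiple of $p^2$, and from there to $\Z_m$. In each step the set must be repeated periodically to absorb carries, and this multiplies the number of representations. Our gain comes from repeating the three parabolas unequally. Two of them are useful only when added to each other, so one can be short provided that the other is long. We exchange their roles between the two steps.

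\bigskip

Section 2 recalls the lower estimate. Theorems \ref{six} and \ref{three} are proved in Sections 3 and 4. The rest of the paper, which is independent of these, contains the proof of Theorem \ref{cyclic}: Section 5 treats the modulus $4p^2$, Section 6 passes to other moduli, and Section 7 deals with small $m$ and with the choice of $p$.

\section{A lower estimate}

The argument of this section is essentially that of \cite{SY}. We include it because we need it for groups which are not cyclic.

\begin{Lemma}\label{lower}
If $|G|\ge74$, then $R(G)\ge6$.
\end{Lemma}

\begin{proof}
Suppose that $1\le r_A(x)\le5$ for all $x$, and put $m=|G|$, $k=|A|$. The product $(r_A(x)-2)(r_A(x)-4)$ vanishes when $r_A(x)$ is even. It is at most $3$ at the other elements, of which there are at most $k$. Since $\sum r_A(x)=k^2$, we get
\begin{equation}\label{up}
\sum_x r_A(x)^2\le 6k^2-8m+3k .
\end{equation}

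Now let $d=r_{A,-A}$. Both $\sum d(x)^2$ and $\sum r_A(x)^2$ count the solutions of $a_1+a_2=a_3+a_4$ in $A$. We have $d(0)=k$ and $\sum_{x\ne0}d(x)=k^2-k$, and every integer $d$ satisfies $d^2\ge5d-6$. Therefore
\[ \sum_x r_A(x)^2\ge k^2+5(k^2-k)-6(m-1). \]
Together with \eqref{up} this gives $m+3\le4k$. As $k^2\le5m$, we obtain $(m+3)^2\le80m$, which is false for $m\ge74$.
\end{proof}

\section{Construction in characteristic two}

In this section and the next one, $q=4^n$. The field $\F_q$ then contains $\F_4=\{0,1,\omega,\omega^2\}$, and $\Tr$ denotes the trace from $\F_q$ to $\F_2$.

A single quadratic equation is solvable only half of the time, but the three equations below cannot all fail. The same principle is behind the blocking sets made of three conics in planes of even order \cite{ISW}.

\begin{Lemma}\label{trace}
Let $s,c\in\F_q^*$. Among the three polynomials
\[ X^2+sX+tc,\qquad t\in\F_4^*, \]
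either one or all three have roots in $\F_q$. Each of those has two distinct nonzero roots.
\end{Lemma}

\begin{proof}
The substitution $X=sY$ leads to $Y^2+Y=tc/s^2$. This equation has two solutions if $\Tr(tc/s^2)=0$ and none otherwise. Since $1+\omega+\omega^2=0$, the three traces add up to $0$, so an odd number of them vanish. The roots are nonzero because their product is $tc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{six}]
Let $H$ be the group of cubes in $\F_q^*$, and let $G=\F_q\times H$, with addition in the first coordinate and multiplication in the second. Then $G\cong\Z_2^{2n}\times\Z_{(q-1)/3}$. We take
\[ A=\{(x,x^3):x\in\F_q^*\}, \]
a homomorphic image of the well known Sidon set $\{(x,x)\}$ in $\F_q\times\F_q^*$ (see \cite{Ru2} for prime fields).

Let $(a,b)\in G$ and write $b=c^3$. Then $r_A(a,b)$ is the number of pairs $x,y\in\F_q^*$ with
\[ x+y=a,\qquad xy\in\{c,\omega c,\omega^2c\}. \]
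If $a\ne0$, this number is $2$ or $6$ by Lemma \ref{trace}. If $a=0$, then $x=y$, and there are exactly $3$ solutions because squaring permutes $\F_q^*$. Hence $R(G)\le6$.

For $n\ge2$ we have $|G|\ge80$, and both assertions follow from Lemma \ref{lower}.
\end{proof}

\section{Sums of three elements}

\begin{proof}[Proof of Theorem \ref{three}]
We identify $G$ with $\F_q\times\F_q\times\F_q^*$, the last coordinate being multiplicative. For $t\in\F_4^*$ consider the curves
\[ C_t=\left\{\left(z,\frac tz,z\right):z\in\F_q^*\right\},\qquad
   D_t=\left\{\left(z,\frac1z,\frac1{tz}\right):z\in\F_q^*\right\}. \]
Put $T=\{0,1\}\times\{0,1,\omega\}\times\{1\}$ and
\[ A=\bigcup_{t\in\F_4^*}\bigl(C_t\cup(D_t+T)\bigr). \]

We first show that $A+A+A=G$. Suppose that $(a,b,c)\in G$ satisfies
\begin{equation}\label{generic}
a\ne c,\qquad bc\ne1,\qquad ab\ne1 .
\end{equation}
Then the elements
\[ z=\frac{a+c}{bc+1},\qquad s=a+z=\frac{c(ab+1)}{bc+1} \]
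are defined and nonzero. By Lemma \ref{trace} there are $t\in\F_4^*$ and $z_1,z_2\in\F_q^*$ with $z_1+z_2=s$ and $z_1z_2=tcz$. For these,
\[ z_1+z_2+z=a,\qquad
   \frac t{z_1}+\frac t{z_2}+\frac1z=\frac{a+z+c}{cz}=b,\qquad
   \frac{z_1z_2}{tz}=c, \]
so that $(a,b,c)\in C_t+C_t+D_t$.

An arbitrary element of $G$ satisfies \eqref{generic} after subtracting a suitable member of $T$. Indeed, one of the two available values of $a$ differs from $c$, and then the other two conditions exclude at most two of the three available values of $b$. Thus $A+A+A=G$.

For the mean square, note that the sum of three points of one curve $C_t$ or $D_t$ determines $z_1+z_2+z_3$, $\ 1/z_1+1/z_2+1/z_3$ and $z_1z_2z_3$, where the $z_i$ are their parameters. As in the construction of Bose and Chowla \cite{BC}, it therefore determines the polynomial with roots $z_1,z_2,z_3$. So every translate $X$ of one of the curves has $r^{(3)}_X\le6$, and
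\[ \sum_x r^{(3)}_X(x)^2\le6(q-1)^3<6|G| . \]

For a function $f$ on $G$, Parseval's identity gives
\[ \sum_x|(f*f*f)(x)|^2=\frac1{|G|}\sum_\psi\Bigl|\sum_xf(x)\psi(x)\Bigr|^6, \]
where $\psi$ runs over the characters of $G$. The sixth root of this quantity is therefore a norm. The indicator function of $A$ is at most the sum of the indicator functions of $21$ sets $X$ as above, and the triangle inequality gives the theorem with $C=6\cdot21^6$.
\end{proof}

\section{Construction modulo $4p^2$}

We begin the proof of Theorem \ref{cyclic} by constructing three sets modulo $4p^2$. Their six representation functions are estimated separately, since they will receive different weights in Section 6.

\begin{Th}\label{modq}
Let $p\ge11$ be a prime and $q=4p^2$. There are sets $U,V,W\subset\Z_q$ such that at every $n\in\Z_q$ we have
\[ r_{U,W}+r_{V,V}\ge1,\qquad r_{U,U}\le16,\qquad r_{V,V}\le6,\qquad r_{V,W}\le2, \]
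and also one of the following:
\begin{enumerate}
\item[(I)] $r_{U,V}\le8$, $\quad r_{W,W}\le2$, $\quad 2r_{U,W}+r_{V,V}\le6$;
\item[(II)] $r_{U,V}\le10$, $\quad r_{W,W}=0$, $\quad 2r_{U,W}+r_{V,V}\le8$.
\end{enumerate}
\end{Th}

\begin{proof}
Let $\chi$ be the Legendre symbol modulo $p$. For $u\in\Z_p^*$ put
\[ P_u=\{(x,x^2/u):x\in\Z_p\}\subset\Z_p^2, \]
and write $\rho_{u,v}=r_{P_u,P_v}$. The next lemma goes back to Ruzsa \cite{Ru}; the identity in it is a case of \cite[Lemma 3.2]{CRV}.

\begin{Lemma}\label{parab}
There are $u,v,w\in\Z_p^*$ such that $\rho_{u,w}+\rho_{v,v}=2$ everywhere, and $\rho_{\alpha,\beta}\le2$ for all $\alpha,\beta\in\{u,v,w\}$.
\end{Lemma}

\begin{proof}
If $\alpha\beta(\alpha+\beta)\ne0$, then $x^2/\alpha+(a-x)^2/\beta=b$ is a quadratic equation in $x$, and its discriminant gives
\begin{equation}\label{rho}
\rho_{\alpha,\beta}(a,b)=1+\chi(\alpha\beta)\,\chi\bigl((\alpha+\beta)b-a^2\bigr).
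\end{equation}
Since $\sum_s\chi(1-s^2)=-\chi(-1)$, at least $(p-3)/2\ge4$ residues $s$ have $\chi(1-s^2)=-1$. We choose one with $s\ne\pm2$ and put $u=1-s$, $v=1$, $w=1+s$. Then \eqref{rho} applies to all $\alpha,\beta\in\{u,v,w\}$. Moreover $u+w=2v$ and $\chi(uw)=-\chi(v^2)$, which gives the identity.
\end{proof}

With these $u,v,w$, and with $x$ always taken in $\{0,\dots,p-1\}$, we define
\begin{align*}
U&=\{x+ip+4py:\ (x,y)\in P_u,\ |i|\le2\},\\
V&=\{x+ip+4py:\ (x,y)\in P_v,\ |i|\le1\},\\
W&=\{x+ip+4py:\ (x,y)\in P_w,\ i=0\}.
\end{align*}

Every $n\in\Z_q$ has a unique expression
\[ n=a+kp+4pb,\qquad 0\le a<p,\quad k\in\{-1,0,1,2\},\quad b\in\Z_p . \]
Two elements with parameters $(x,y,i)$ and $(x',y',i')$ add up to $n$ if and only if there are $\varepsilon\in\{0,1\}$ and $h\in\Z$ with
\[ x+x'=a+\varepsilon p,\qquad i+i'=k+4h-\varepsilon,\qquad y+y'\equiv b-h\pmod p . \]
For a given $h$, the points $(x,y)$ and $(x',y')$ thus represent $(a,b-h)$ in $\Z_p^2$, and they determine $\varepsilon$.

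For each pair of our sets let $t(j)$ be the number of admissible $(i,i')$ with $i+i'=j$, and let $T(j)=\max\{t(j),t(j-1)\}$. Each representation of $(a,b-h)$ by the two parabolas yields at most $T(k+4h)$ representations of $n$. The following table contains all nonzero values of $T$.
\[
\begin{array}{c|cccccccccc}
j   &-4&-3&-2&-1&0&1&2&3&4&5\\ \hline
U,U &1&2&3&4&5&5&4&3&2&1\\
U,V &0&1&2&3&3&3&3&2&1&0\\
U,W &0&0&1&1&1&1&1&1&0&0\\
V,V &0&0&1&2&3&3&2&1&0&0\\
V,W &0&0&0&1&1&1&1&0&0&0\\
W,W &0&0&0&0&1&1&0&0&0&0
\end{array}
\]
By Lemma \ref{parab}, each representation function at $n$ is at most twice the sum of its row over the columns $j\equiv k\pmod4$.

If $k\in\{0,1\}$, these sums are $8,4,1,3,1,1$ from top to bottom. Only $h=0$ contributes to the third and fourth rows, so
\[ 2r_{U,W}(n)+r_{V,V}(n)\le2\rho_{u,w}(a,b)+3\rho_{v,v}(a,b)\le6 . \]
This gives the common upper bounds and (I).

If $k\in\{-1,2\}$, the sums are $7,5,2,3,1,0$. Now two values of $h$ contribute to the third and fourth rows, and each adds at most
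\[ 2\rho_{u,w}(a,b-h)+2\rho_{v,v}(a,b-h)=4 \]
to $2r_{U,W}(n)+r_{V,V}(n)$. This gives the common upper bounds and (II).

For the lower bound take $h=0$. By Lemma \ref{parab}, $(a,b)$ belongs to $P_u+P_w$ or to $P_v+P_v$. In both cases $i+i'$ takes every integer value in $[-2,2]$, and $k-\varepsilon$ lies in this interval.
\end{proof}

\section{From $4p^2$ to other moduli}

\begin{Th}\label{modm}
Let $p\ge11$ be a prime and $q=4p^2$. If $8q/3\le m\le3q$, then $R_m\le84$.
\end{Th}

\begin{proof}
For real $\ell>0$ let $K(\ell)=[-\ell/2,\ell/2)$, and let $e_\ell$ be its indicator function. Take $U,V,W$ from Theorem \ref{modq} and assign to them the lengths
\[ \ell_U=q,\qquad \ell_V=q+m/2,\qquad \ell_W=q+m . \]
For $X\in\{U,V,W\}$ let $B_X$ be the set of integers in $K(\ell_X)$ whose residue modulo $q$ lies in $X$. Put $B=B_U\cup B_V\cup B_W$, and let $A$ be the image of $B$ in $\Z_m$.

To see that $A$ is a basis, let $n\in K(m)$ be an integer. Modulo $q$ it belongs to $U+W$ or to $V+V$. In the first case we lift the summand from $U$ to an integer $x\in K(q)$, and then $n-x\in K(q+m)$. In the second case we lift one summand to an integer $x\in n/2+K(q)$, and then $x$ and $n-x$ both lie in $K(q+m/2)$. So $n\in B+B$ in either case.

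For the upper bound we need to know how often a representation modulo $q$ can be lifted.

\begin{Lemma}\label{lift}
For $X,Y\in\{U,V,W\}$ and $n\in\Z$ we have
\[ r_{B_X,B_Y}(n)\le N_{X,Y}(n)\,r_{X,Y}(n), \]
where
\[ N_{X,Y}=\sum_{0\le j<\min(\ell_X,\ell_Y)/q}e_{\ell_X+\ell_Y-2jq}. \]
\end{Lemma}

\begin{proof}
Fix the residues of both summands modulo $q$. The corresponding solutions of $x+y=n$ in $K(\ell_X)\times K(\ell_Y)$ form a progression with difference $(q,-q)$. If there are more than $j$ of them, the first one satisfies
\[ -\ell_X/2\le x<\ell_X/2-jq,\qquad -\ell_Y/2+jq\le y<\ell_Y/2 . \]
Hence $jq<\min(\ell_X,\ell_Y)$ and $n\in K(\ell_X+\ell_Y-2jq)$. So there are at most $N_{X,Y}(n)$ solutions.
\end{proof}

In our range of $m$ these weights are
\begin{gather*}
N_{U,U}=e_{2q},\qquad N_{U,V}=e_{2q+m/2},\qquad N_{U,W}=e_{m+2q},\\
N_{V,V}=e_{m+2q}+e_m+e_{m-2q},\\
N_{V,W}=e_{3m/2+2q}+e_{3m/2}+e_{3m/2-2q},\\
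N_{W,W}=e_{2m+2q}+e_{2m}+e_{2m-2q}+e_{2m-4q}.
\end{gather*}
The condition $m\ge8q/3$ says that $2q+m/2\le2m-2q$, and comparing term by term we find
\begin{equation}\label{compare}
N_{U,W}\le N_{V,V},\qquad 2N_{U,V}+N_{U,W}\le N_{W,W}.
\end{equation}

Adding the estimates of Lemma \ref{lift} over the nine ordered pairs $X,Y$ gives
\begin{align*}
r_B\le{}& N_{U,U}\,r_{U,U}+2N_{U,V}\,r_{U,V}+2N_{V,W}\,r_{V,W}+N_{W,W}\,r_{W,W}\\
&+N_{U,W}(2r_{U,W}+r_{V,V})+(N_{V,V}-N_{U,W})\,r_{V,V}.
\end{align*}
At an integer whose residue satisfies (I), it follows that
\begin{equation}\label{rB}
r_B\le16(N_{U,U}+N_{U,V})+6N_{V,V}+4N_{V,W}+2N_{W,W}.
\end{equation}
Under (II) we get the same expression with $4N_{U,V}+2N_{U,W}$ in place of $2N_{W,W}$. By \eqref{compare}, the bound \eqref{rB} therefore holds at every integer.

Now fix a class $n_0\in\Z_m$. The number $r_A(n_0)$ is at most the sum of $r_B$ over this class. Let $\nu(\ell)$ be the number of members of the class in $K(\ell)$. For a positive integer $k$ we have
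\begin{equation}\label{nu}
\nu(\ell)\le k\ \text{ if }\ \ell\le km,\qquad
\nu(\ell)+\nu(\ell')\le2k\ \text{ if }\ \ell+\ell'\le2km .
\end{equation}
The second inequality holds because $e_\ell+e_{\ell'}$ is also the sum of the indicator functions of $[-\ell/2,\ell'/2)$ and $[-\ell'/2,\ell/2)$, two intervals of length $(\ell+\ell')/2$.

Using \eqref{nu} and $8q/3\le m\le3q$, we bound the sums over the class of $N_{U,U}+N_{U,V}$, $N_{V,V}$, $N_{V,W}$ and $N_{W,W}$ in turn:
\begin{align*}
\nu(2q)+\nu(2q+m/2)&\le2,\\
\bigl(\nu(m+2q)+\nu(m-2q)\bigr)+\nu(m)&\le2+1,\\
\bigl(\nu(3m/2+2q)+\nu(3m/2)\bigr)+\nu(3m/2-2q)&\le4+1,\\
\bigl(\nu(2m+2q)+\nu(2m-2q)\bigr)+\nu(2m)+\nu(2m-4q)&\le4+2+1 .
\end{align*}
Consequently \eqref{rB} yields
\[ r_A(n_0)\le16\cdot2+6\cdot3+4\cdot5+2\cdot7=84 . \qedhere \]
\end{proof}

\section{Small moduli and the choice of the prime}

Theorem \ref{modm} requires a prime in a rather short interval, which need not exist when $m$ is small. For such $m$ the random method of Erd\H os \cite{Er56} is enough.

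\begin{Lemma}\label{small}
If $m\le10^6$, then $R_m\le84$.
\end{Lemma}

\begin{proof}
For $m\le84$ take $A=\Z_m$. Otherwise put each residue in $A$ independently with probability $\sqrt{28/(m-2)}$.

Fix $n\in\Z_m$. The equation $x+y=n$ has at most two solutions with $x=y$. The others form $k$ disjoint unordered pairs, where $(m-2)/2\le k\le m/2$. The number $Z$ of these pairs contained in $A$ is a binomial variable whose mean $\mu$ satisfies $14\le\mu<14.4$, and
\[ 2Z\le r_A(n)\le2Z+2 . \]
We have $\PP(Z=0)\le e^{-14}$ and
\[ \PP(Z\ge42)\le3^{-42}\,\E(3^Z)\le3^{-42}e^{2\mu}<e^{-17}. \]
Since $10^6(e^{-14}+e^{-17})<0.9$, some choice of $A$ has $1\le Z\le41$ for every $n$.
\end{proof}

It remains to treat $m>10^6$. Put $x=\sqrt{m/12}$, so that $x>288$. The hypothesis $8q/3\le m\le3q$ of Theorem \ref{modm} is equivalent to
\[ x\le p\le x\sqrt{9/8}, \]
and $\sqrt{9/8}>1.06$.

Dusart \cite{Du} proved that for $x\ge3275$ there is a prime $p$ with
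\[ x<p\le x\left(1+\frac1{2\log^2x}\right), \]
which is more than we need. For $288<x<3275$ a table of primes suffices: the gap following a prime is at most $14$ if that prime is less than $523$, at most $18$ if it is less than $887$, and at most $34$ if it is less than $3275$. In each of the corresponding ranges of $x$ the gap is less than $0.06x$.

A suitable prime therefore exists for every $m>10^6$, and Theorem \ref{cyclic} follows from Theorem \ref{modm} and Lemma \ref{small}.

\end{document}
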